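\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ha}{\hat{a}}
\newcommand{\hb}{\hat{b}}
\newcommand{\hK}{\hat{K}}
\newcommand{\hJ}{\hat{J}}
\newcommand{\hP}{\hat{\Psi}}
\newcommand{\rmech}{\bar{\rho}_\mathrm{mech}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Degenerate parametric oscillation in membrane optomechanics without adiabatic elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Driven cavities can bring the dissipative phase transitions of quantum optics to the motion of massive objects. In particular, a membrane coupled quadratically to light has been predicted to undergo degenerate parametric oscillation (DPO). This prediction relies on adiabatically eliminating the cavity, and the known exact solutions of the damped parametric oscillator rely on the same step. Here we show that the full photon-phonon model, at zero temperature and in the rotating-wave and weak-sideband regime, becomes exactly solvable when the cavity is given a two-photon loss of matched strength. The match requires tuning one laser power, and the solution holds for any linewidth, coupling, and pump. The steady state of the membrane is then exactly a mixture of DPO steady states. Its distance to a single one is at most proportional to the ratio of mechanical to optical damping, uniformly through threshold and at any phonon number. In the critical region it converges to a DPO state even if the cavity is slower than the membrane. Above threshold, we prove that the broken symmetry survives for an exponentially long time.
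\end{abstract}

\maketitle

\textbf{Introduction.} Several models that were for decades textbook idealizations of open quantum dynamics can now be built in the laboratory. Among them is \textit{degenerate parametric oscillation} (DPO) \cite{Drummond}, in which a pump mode feeds pairs of excitations into a damped signal mode until a sign symmetry breaks. Superconducting circuits have reached its quantum regime \cite{Leghtas} and have resolved the phase transitions of its Kerr variant \cite{Beaulieu}.

Quadratic optomechanical coupling \cite{Thompson} provides the analogous two-phonon processes for a mechanical object \cite{Nunnenkamp,Tan}. Benito, S\'anchez Mu\~noz, and Navarrete-Benlloch \cite{Benito} used it to propose DPO of a membrane in a bichromatically driven cavity. Later schemes obtain the same photon-phonon interaction from linear coupling \cite{Hauer,Du}. The DPO model emerges from this interaction after a Born-Markov elimination of the light, which demands a fast cavity and comes with no error bound. In Ref.~\cite{Benito} the elimination could be tested quantum mechanically only up to $95\%$ of the threshold amplitude. The transition itself, beyond which there are some $10^{10}$ phonons, was tested in the classical limit.

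The underlying difficulty is an old one. Exact steady states of the damped parametric oscillator are known once the pump has been eliminated \cite{Drummond,Wolinsky,Kheruntsyan,Bartolo,Sun}. They are now understood through coherent quantum absorbers and hidden time-reversal symmetry \cite{Stannigel,Roberts20,Roberts21}, and have been extended to many modes with a classical pair drive \cite{Roberts23,Chen}. With a dynamical pump and a damped signal one has had to use numerics, critical expansions, or self-consistent approximations \cite{Critical,Veits,Degenfeld}. The same two-mode problem is under active study for cat qubits \cite{Ferrari}.

In this work we add one ingredient to the setup of Ref.~\cite{Benito}, a matched two-photon loss for the cavity, and solve the resulting two-mode problem exactly. To our knowledge, this is the first exact steady state of a parametric oscillator whose pump and signal are both quantized and damped at finite rates. It allows us to prove that the membrane realizes the DPO steady state on both sides of the transition, to find the optimal scaling of the error, and to dispense with the fast cavity altogether in the critical region. We state the results here and prove them in the supplemental material.

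\textbf{Degenerate parametric oscillation and its adiabatic origin.} In a rotating frame, the DPO model for a mode $\hb$ is
\begin{equation}
\frac{d\hat\rho}{dt}=\frac{\gamma\sigma}{2}[\hb^{\dagger2}-\hb^2,\hat\rho]+\frac{\gamma g^2}{4}\mathcal{D}_{b^2}[\hat\rho]+\gamma\mathcal{D}_b[\hat\rho],
\label{DPO}
\end{equation}
with $\mathcal{D}_J[\hat\rho]=2\hJ\hat\rho\hJ^\dagger-\hJ^\dagger\hJ\hat\rho-\hat\rho\hJ^\dagger\hJ$. We call its steady state $\varrho(\sigma,g)$. As $g\to0$ it has a transition at $\sigma=1$, above which it splits into two lobes at amplitudes $\pm\sqrt{2(\sigma-1)}/g$.

The model descends from the two-mode Hamiltonian
\begin{equation}
\hat H=\ii\E(\ha^\dagger-\ha)+\ii G(\ha\hb^{\dagger2}-\ha^\dagger\hb^2),
\label{H}
\end{equation}
where the pump $\ha$ is damped at rate $\kappa$. Eliminating the pump gives Eq.~(\ref{DPO}) with
\begin{equation}
\sigma=\frac{2G\E}{\kappa\gamma},\qquad g^2=\frac{4G^2}{\kappa\gamma}.
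\label{sg}
\end{equation}
The Markov condition for this step is $\kappa\gg\gamma\max\{1,\sigma,g^2\}$ \cite{Benito}. We will keep Eq.~(\ref{sg}) as the definition of $\sigma$ and $g$ whether or not that condition holds. We write $\varrho[\kappa']$ for the DPO steady state obtained by replacing $\kappa$ with $\kappa'$ in Eq.~(\ref{sg}).

\textbf{Optomechanical implementation with matched two-photon loss.} As in Ref.~\cite{Benito}, a membrane of frequency $\Omega$ is laser cooled to its ground state at rate $\gamma$. It couples to a second optical mode through $-g_\mathrm{q}\hat x^2\ha_\mathrm{q}^\dagger\ha_\mathrm{q}$, where $\hat x=\hb+\hb^\dagger$. A strong tone puts $\bar n_0$ photons in this mode and shifts the mechanical frequency to $\Omega_\mathrm{eff}=\Omega-2g_\mathrm{q}\bar n_0$. This tone is red detuned by $2\Omega_\mathrm{eff}$, while a weak tone of amplitude $\E$ is resonant with the cavity.

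In the frame of the cavity we write $\ha_\mathrm{q}=\ii\sqrt{\bar n_0}\,e^{2\ii\Omega_\mathrm{eff}t}+\ha$, and we rotate $\hb$ at $\Omega_\mathrm{eff}$. Dropping the oscillating terms and the cross-Kerr term $-2g_\mathrm{q}\ha^\dagger\ha\,\hb^\dagger\hb$ leaves Eq.~(\ref{H}) with $G=g_\mathrm{q}\sqrt{\bar n_0}$. These are the rotating-wave and weak-sideband approximations.

We now let the cavity also lose photons in pairs, for example by frequency doubling into a strongly damped mode. The master equation becomes
\begin{equation}
\frac{d\hat\rho}{dt}=-\ii[\hat H,\hat\rho]+\kappa\mathcal{D}_a[\hat\rho]+\gamma\mathcal{D}_b[\hat\rho]+\kappa_2\mathcal{D}_{a^2}[\hat\rho],
\label{ME}
\end{equation}
and we impose the matching condition
\begin{equation}
\kappa_2\gamma=2G^2.
\label{match}
\end{equation}
The parameters $\E,G,\kappa,\gamma>0$ remain arbitrary. All the results below concern Eqs.~(\ref{ME}) and (\ref{match}), with no further approximation.

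\textbf{Exact steady state.} Let us define
\begin{equation}
c=\frac{\kappa}{\kappa_2}+\frac12,\quad\lambda=\frac{\E}{G},\quad s=\frac{\E}{\kappa_2},\quad\nu=\frac{\gamma}{\kappa_2}.
\label{par}
\end{equation}
The steady state $\bar\rho$ is unique. It is obtained by sending each mode of the pure state
\begin{equation}
|\psi\rangle\propto{}_0F_1\big(c;\sqrt2\,s\,\ha^\dagger+\lambda\hb^{\dagger2}/2\big)|0,0\rangle
\label{psi}
\end{equation}
through a balanced beam splitter and discarding the reflected parts. Here ${}_0F_1(c;z)=\sum_nz^n/[n!(c)_n]$ and $(c)_n=c(c+1)\cdots(c+n-1)$. Equivalently, the Wigner function of $\bar\rho$ is
\begin{equation}
W(\alpha,\beta)\propto e^{-2|\alpha|^2-2|\beta|^2}\big|{}_0F_1(c;2s\alpha+\lambda\beta^2)\big|^2,
\label{W}
\end{equation}
where $\alpha$ and $\beta$ are the optical and mechanical amplitudes. In the Fock basis $|\psi\rangle=\sum_{mk}\sqrt{P(m,k)}\,|m,2k\rangle$, with probabilities
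\begin{equation}
P(m,k)=\frac{1}{\mathcal Z}\,\frac{\nu^m}{m!}\,\frac{(1/2)_k}{k!}\,\frac{\lambda^{2(m+k)}}{(c)_{m+k}^2}.
\label{P}
\end{equation}
The steady-state populations are therefore $\langle\ha^\dagger\ha\rangle=\langle m\rangle/2$ and $\langle\hb^\dagger\hb\rangle=\langle k\rangle$.

The role of Eq.~(\ref{match}) is simple to describe. The amplitudes of $|\psi\rangle$ must obey two recursions, one adding a photon and the other a phonon pair. Both contain the denominator $\kappa+\kappa_2m+(2k+1)G^2/\gamma$, and they are compatible only when it depends on $m$ and $k$ through their sum.

Tracing out the light gives our central identity,
\begin{equation}
\rmech=\sum_{m=0}^\infty p_m\,\varrho[\kappa+m\kappa_2],\qquad p_m=\sum_kP(m,k).
\label{mix}
\end{equation}
However slow the cavity is, the membrane is in a mixture of the very states that adiabatic elimination produces. The only change is that the linewidth at which they are evaluated is a random variable.

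We can now measure how well a single DPO describes the membrane. Let $D(\hat\rho,\hat\rho')=\frac12\|\hat\rho-\hat\rho'\|_1$ be the trace distance, which bounds the difference between the probabilities of any measurement outcome. The mean linewidth $\kappa_\mathrm{eff}=\kappa+2\kappa_2\langle\ha^\dagger\ha\rangle$ always lies between $\kappa$ and $\kappa+2\gamma$, and
\begin{equation}
D\big(\rmech,\varrho[\kappa_\mathrm{eff}]\big)\le\frac{C\,\gamma}{\kappa\max\{1,\sigma\}},
\label{bound}
\end{equation}
where $C$ is a numerical constant independent of all parameters. The bound is thus unaffected by the number of phonons and by critical slowing down. It improves with the pump, so the Markov conditions on $\sigma$ and $g$ are not needed for the steady state. It is also optimal up to the constant: at any fixed point above threshold, as $G/\gamma\to0$, no choice of $\kappa'$ brings $\varrho[\kappa']$ closer than a universal multiple of $\gamma/(\kappa\sigma)$.

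\textbf{Phase transition at any damping ratio.} The transition becomes sharp in the weak-coupling limit $\nu=\gamma^2/(2G^2)\to\infty$. We take this limit at an arbitrary fixed value of $\kappa/\gamma$. The threshold is at $\E_\mathrm{c}=\gamma(\kappa+\gamma)/(2G)$, and at fixed $\E/\E_\mathrm{c}$ we find
\begin{equation}
\langle\hb^\dagger\hb\rangle=\max\{0,\E-\E_\mathrm{c}\}/G+o(\nu).
\label{order}
\end{equation}
To describe the critical region, define
\begin{equation}
g_*^2=\frac{4G^2}{\gamma(\kappa+3\gamma)},\qquad\sigma_*=1+\frac{2G(\E-\E_\mathrm{c})}{\gamma(\kappa+3\gamma)}.
\label{star}
\end{equation}
Whenever $(\sigma_*-1)/g_*$ stays bounded, on either side of threshold,
\begin{equation}
\lim_{\nu\to\infty}D\big(\rmech,\varrho(\sigma_*,g_*)\big)=0.
\label{crit}
\end{equation}
Critical expansions of the usual two-mode model predict a universal distribution for the amplified quadrature \cite{Critical}. For the matched model, Eq.~(\ref{crit}) establishes convergence of the entire mechanical density operator.

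Finally, we address symmetry breaking. In $\bar\rho$ both signs of the rotating-frame quadrature $\hat x$ are equally likely, so the question is how long a chosen sign persists. Let $\Pi$ be the mean phonon parity in $\bar\rho$, and $p_\mathrm{vac}$ the probability of finding no phonons. We construct an explicit initial state $\hat\rho_+$ for which, at all times and for all parameters,
\begin{equation}
\mathrm{Prob}_t(x<0)\le\frac\Pi2+2\gamma t\,(1+\lambda)\sqrt{\frac{\sigma\,\Pi\,p_\mathrm{vac}}{\pi}}.
\label{life}
\end{equation}
Above threshold $\Pi=e^{-S+o(\nu)}$, with
\begin{equation}
S=\frac{4}{g^2}(\xi-1-\ln\xi)+\nu(\xi-1)^2(2\xi+1).
\label{S}
\end{equation}
Here $\xi$ is the undepleted pump amplitude in units of its threshold value, that is, the positive root of
\begin{equation}
\kappa\xi+\gamma\xi^3=2G\E/\gamma.
\label{xi}
\end{equation}
For $1<\xi\le2$ we also have $p_\mathrm{vac}=e^{-S+o(\nu)}$, so the sign survives for a time of at least $\gamma^{-1}e^{S-o(\nu)}$. For $\xi>2$ the same holds with $S/2$ in place of $S$.

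When $\kappa\gg\gamma$, $\xi$ tends to $\sigma$ and the first term of Eq.~(\ref{S}) dominates. It is the tunneling exponent of Drummond and Kinsler \cite{Kinsler}. Switching and metastability have recently been connected to hidden time-reversal symmetry in Refs.~\cite{Carde,Noachtar}. Equation~(\ref{life}) provides a bound of this kind with a dynamical pump and without a semiclassical approximation. We do not prove a matching upper bound on the lifetime.

\textbf{Implementability.} The parameters of Ref.~\cite{Benito} are $\Omega=4.4$~MHz, $\kappa=1.3$~MHz, $\gamma=8$~kHz, $g_\mathrm{q}=10^{-5}$~Hz, and $\bar n_0=3.3\times10^9$. They give $G\approx0.57$~Hz and $\nu\approx10^8$, and Eq.~(\ref{match}) asks for $\kappa_2\approx8\times10^{-5}$~Hz. This is a weak absorber, which at threshold raises $\kappa_\mathrm{eff}$ by $\gamma$, or $0.6\%$. Its strength need not be fabricated accurately, because $G^2$ and $\gamma$ are each proportional to a laser power.

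If the absorber is broadband it also sees the strong tone. Within the rotating-wave approximation this adds $4\kappa_2\bar n_0\approx1.1$~MHz to $\kappa$ and leaves the form of Eq.~(\ref{ME}) intact. Reaching $\kappa\lesssim\gamma$ requires instead an absorber whose bandwidth is well above $\gamma$ and well below $\Omega$. Frequency-selective two-photon loss has been demonstrated for microwave cavities \cite{Leghtas}.

Our bounds do not cover thermal phonons, deviations from Eq.~(\ref{match}) (including the case $\kappa_2=0$), or the terms dropped on the way to Eq.~(\ref{H}). The last are expected to be small when $\kappa\ll\Omega$ and $\gamma\max\{1,\E/\E_\mathrm{c}\}\ll g_\mathrm{q}\bar n_0\ll\Omega$. The numbers above give $\kappa/\Omega\approx0.3$ and $\gamma/(g_\mathrm{q}\bar n_0)\approx0.24$, so a quantitative test calls for a narrower cavity and a membrane that needs less cooling. We have also not optimized $C$, and Eq.~(\ref{bound}) should be read as a scaling law.

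\textbf{Conclusions.} A matched two-photon loss makes the two-mode parametric oscillator exactly solvable. For a membrane, it turns the adiabatic correspondence with the DPO steady state into an identity, with an error that is controlled through the phase transition and a critical state that survives at any damping ratio. The solution applies to any platform described by Eq.~(\ref{ME}), and it extends to detuned modes with a matched optical Kerr term. It also supplies an exact benchmark for approximate methods \cite{Critical,Veits,Degenfeld} at populations far beyond the reach of Fock-space simulation.

\newpage
\widetext

\begin{center}
\textbf{Supplemental material}
\end{center}

The proofs are arranged in three sections. We first derive the steady state, show that it is unique, and obtain the mixture (\ref{mix}). We then prove the uniform bound (\ref{bound}). The last section treats the phase transition, the optimality of that bound, and the lifetime of the broken symmetry.

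\section{Steady state of the two-mode model}

\textbf{A square root of the steady state.} We write Eq.~(\ref{ME}) as $\mathcal L[\hat\rho]=\hK\hat\rho+\hat\rho\hK^\dagger+2\sum_J\hJ\hat\rho\hJ^\dagger$, where $\hJ$ runs over $\sqrt\kappa\,\ha$, $\sqrt\gamma\,\hb$, and $\sqrt{\kappa_2}\,\ha^2$, and $\hK=-\ii\hat H-\sum_J\hJ^\dagger\hJ$. All these operators are real in the Fock basis. Suppose that a real symmetric $\hP$ satisfies $\hJ\hP=\hP\hJ^\dagger$ for every jump operator, and define $\hat R=\hK\hP-\hP\hK^\dagger$. Then
\begin{equation}
\mathcal L[\hP^2]=\hat R\hP-\hP\hat R+\hP\Big(\hK+\hK^\dagger+2\sum_J\hJ^\dagger\hJ\Big)\hP=\hat R\hP-\hP\hat R.
\label{root}
\end{equation}
Hence $\hP^2$ is stationary if $\hat R=0$. This is the absorber condition of Refs.~\cite{Stannigel,Roberts20,Roberts21} in operator form.

To each real polynomial $f(u,v)$ we associate the vector $|f\rangle=f(\ha^\dagger,\hb^\dagger)|0,0\rangle$. The conditions $\ha\hP=\hP\ha^\dagger$ and $\hb\hP=\hP\hb^\dagger$ say precisely that
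\begin{equation}
\langle f_1|\hP|f_2\rangle=\mu[f_1f_2],\qquad\text{that is,}\qquad\langle j,l|\hP|j',l'\rangle=\frac{\mu[u^{j+j'}v^{l+l'}]}{\sqrt{j!\,l!\,j'!\,l'!}},
\label{hankel}
\end{equation}
for some linear functional $\mu$. On polynomials, $\hK^\dagger$ acts as $-\E u+A_u\partial_u+A_v\partial_v$, with
\begin{equation}
A_u=\E-\kappa u-Gv^2-\kappa_2u^2\partial_u,\qquad A_v=Gu\,\partial_v-\gamma v.
\end{equation}
Since $(f_2f_1'-f_1f_2')'=f_2f_1''-f_1f_2''$ in either variable,
\begin{equation}
\langle f_1|\hat R|f_2\rangle=\mu\big[A_u(f_2\partial_uf_1-f_1\partial_uf_2)+A_v(f_2\partial_vf_1-f_1\partial_vf_2)\big].
\label{R}
\end{equation}
Thus $\hat R=0$ if $\mu[A_uf]=\mu[A_vf]=0$ for all $f$. The converse also holds: subtracting Eq.~(\ref{R}) for the pairs $(uf,1)$ and $(f,u)$ gives $2\mu[A_uf]$, and likewise for $v$.

\textbf{Solving for the moments.} Applied to monomials even in $v$, the condition $\mu[A_vf]=0$ makes all moments odd in $v$ vanish. For the remaining moments $M_{m,k}=\mu[u^mv^{2k}]$, the two conditions read
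\begin{equation}
\E M_{m,k}=(\kappa+\kappa_2m)M_{m+1,k}+GM_{m,k+1},\qquad\gamma M_{m,k+1}=G(2k+1)M_{m+1,k}.
\end{equation}
They are equivalent to
\begin{equation}
M_{m+1,k}=\frac{\E}{Q_{m,k}}M_{m,k},\qquad M_{m,k+1}=\frac{G(2k+1)}{\gamma}\frac{\E}{Q_{m,k}}M_{m,k},\qquad Q_{m,k}=\kappa+\kappa_2m+\frac{G^2}{\gamma}(2k+1).
\end{equation}
A nonzero solution has $M_{0,0}\neq0$. The two ways of reaching $M_{1,1}$ then agree only if $Q_{1,0}=Q_{0,1}$, which is Eq.~(\ref{match}). When that condition holds, $Q_{m,k}=\kappa_2(c+m+k)$, and both recursions are solved by
\begin{equation}
M_{m,k}=\frac{s^m\lambda^k(1/2)_k}{(c)_{m+k}}.
\label{M}
\end{equation}

Using $\sum_{j+j'=m}1/(j!j'!)=2^m/m!$, we obtain
\begin{equation}
\mathcal Z\equiv\tr\{\hP^2\}=\sum_{m,k}\frac{2^m4^k}{m!\,(2k)!}M_{m,k}^2.
\label{Z}
\end{equation}
Because $(2k)!=4^kk!(1/2)_k$ and $2s^2=\nu\lambda^2$, the terms of this sum are the weights in Eq.~(\ref{P}). They decay faster than any exponential in $m+k$. All products in Eq.~(\ref{root}) are therefore trace class, and $\bar\rho=\hP^2/\mathcal Z$ is a steady state.

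Reading the matrix $\hP$ as a vector in a doubled space, with extra modes $\ha'$ and $\hb'$, gives the purification
\begin{equation}
\sum_{m,k}\frac{M_{m,k}}{m!\,(2k)!}(\ha^\dagger+\ha'^\dagger)^m(\hb^\dagger+\hb'^\dagger)^{2k}|0\rangle
={}_0F_1\Big(c;\,s(\ha^\dagger+\ha'^\dagger)+\tfrac\lambda4(\hb^\dagger+\hb'^\dagger)^2\Big)|0\rangle.
\end{equation}
This is the state (\ref{psi}) after two balanced beam splitters. Equation~(\ref{W}) follows because the Wigner function after $50\%$ loss is proportional to the input Husimi function at $(\sqrt2\alpha,\sqrt2\beta)$, as used in Ref.~\cite{Roberts20}.

\textbf{Uniqueness.} Let $\hat N=2\ha^\dagger\ha+\hb^\dagger\hb$. The undriven part of $\hK$ commutes with $\hat N$, and $\sum_J\hJ^\dagger\hJ\ge\min\{\kappa/2,\gamma\}\hat N$. The drive is therefore a perturbation of relative bound zero, and $\hK$ generates a contraction semigroup. By $e^{\mathcal Lt}$ we mean the associated minimal quantum dynamical semigroup \cite{Davies}. It preserves the trace because the mean of $\hat N$ grows at a bounded rate. Its generator is the closure of $\mathcal L$ on the span of $|f\rangle\langle f'|$, with both vectors in the domain of $\hK$.

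Consider any steady state, and let $P_n$ be the probability that $N=n$. We balance the flow into the subspace $N\le n$. Losses contribute at least $2\min\{\kappa/2,\gamma\}(n+1)P_{n+1}$, and the coupling contributes nothing. By the Cauchy-Schwarz inequality, the drive contributes at most
\begin{equation}
\E\sqrt{2(n+2)}\,\Big(\sqrt{P_nP_{n+2}}+\sqrt{P_{n-1}P_{n+1}}\Big)
\end{equation}
in modulus. So $T_n=\sup_{j\ge n}P_j$ obeys $T_{n+1}\le\mathrm{const}\times n^{-1/2}T_{n-1}$, and all exponential moments of $\hat N$ are finite. In particular, the range of any steady state lies in the space $\mathcal S$ of vectors belonging to the domain of $e^{\theta\hat N}$ for every $\theta$.

We now use an invariant-subspace argument in the spirit of Ref.~\cite{Fagnola}. Suppose that two steady states differ. A positive trace-preserving map that fixes a Hermitian operator also fixes its positive and negative parts. The supports $\mathcal H_\pm$ of these parts of the difference are then nonzero, orthogonal, and invariant under the evolution. Each contains a nonzero vector $|f_\pm\rangle\in\mathcal S$, namely an eigenvector of the difference. For any $|f\rangle\in\mathcal H_\pm\cap\mathcal S$ and $|\phi\rangle\perp\mathcal H_\pm$,
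\begin{equation}
0=\frac{d}{dt}\langle\phi|\,e^{\mathcal Lt}\big[|f\rangle\langle f|\big]\,|\phi\rangle\Big|_{t=0}=2\sum_J|\langle\phi|\hJ|f\rangle|^2.
\end{equation}
Hence $\ha$ and $\hb$ map $\mathcal H_\pm\cap\mathcal S$ into itself, and every normally ordered monomial has zero matrix element between $|f_-\rangle$ and $|f_+\rangle$. The normally ordered series of the displacement operators converge on $\mathcal S$, so all displacements have zero matrix element too. This contradicts their irreducibility.

\textbf{Reduced state of the membrane.} The same construction reproduces the known steady state of Eq.~(\ref{DPO}) \cite{Drummond,Wolinsky,Roberts20}. There is then a single condition, $\mu[Af]=0$, with $A=(\gamma g^2/4)(\lambda-v^2)\partial_v-\gamma v$ and $\lambda=2\sigma/g^2$. Its solution is $\mu[v^{2k}]=\lambda^k(1/2)_k/(c')_k$, with $c'=2/g^2+1/2$. Denoting $50\%$ loss by $\Lambda$, this means
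\begin{equation}
\varrho(\sigma,g)=\Lambda\big[|\psi_{c'}\rangle\langle\psi_{c'}|\big],\qquad|\psi_{c'}\rangle=\sum_k\sqrt{q_{c'}(k)}\,|2k\rangle,\qquad q_{c'}(k)\propto\epsilon_k\frac{\lambda^{2k}}{(c')_k^2},\qquad\epsilon_k=\frac{(1/2)_k}{k!}.
\label{q}
\end{equation}
For $\varrho[\kappa']$, Eqs.~(\ref{sg}) and (\ref{match}) give $\lambda=\E/G$ and $c'=\kappa'/\kappa_2+1/2$. On the other hand, $(c)_{m+k}=(c)_m(c+m)_k$ implies $|\psi\rangle=\sum_m\sqrt{p_m}\,|m\rangle|\psi_{c+m}\rangle$. Tracing out the optical mode and applying $\Lambda$ proves Eq.~(\ref{mix}).

\textbf{Detunings and optical Kerr effect.} Adding $\Delta_a\ha^\dagger\ha+\Delta_b\hb^\dagger\hb+U\ha^{\dagger2}\ha^2$ to $\hat H$ amounts to the replacements $\kappa\to\kappa+\ii\Delta_a$, $\gamma\to\gamma+\ii\Delta_b$, and $\kappa_2\to\kappa_2+\ii U$ inside $\hK$. If
\begin{equation}
(\kappa_2+\ii U)(\gamma+\ii\Delta_b)=2G^2,
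\end{equation}
the moments (\ref{M}), now with complex $c$ and $s$, give $\hK\hP=\hP\hK^T$ and $\hJ\hP=\hP\hJ^T$. No denominator vanishes, since $c-1/2=(\kappa+\ii\Delta_a)(\gamma+\ii\Delta_b)/(2G^2)$ is never a negative real number. Then $\mathcal L[\hP\hP^\dagger]=\hP(\hK+\hK^\dagger+2\sum_J\hJ^\dagger\hJ)^T\hP^\dagger=0$, so Eq.~(\ref{psi}) still gives the steady state. From here on we return to the resonant case.

\section{Uniform distance to the degenerate parametric oscillator}

We will expand the mixture (\ref{mix}) around the mean of $m$. This requires bounds on the second derivative of $|\psi_{c'}\rangle$ and on the variance of $m$. In this section $C$ denotes absolute constants, which may change from line to line.

\textbf{A fourth-moment estimate.} Fix $c'\ge1/2$ and $\lambda>0$, and define $h_k=\sum_{i=0}^{k-1}1/(c'+i)$. Let $k_0\ge0$ be the smallest integer with $y\equiv c'+k_0\ge\lambda$, and let $d_k=|h_k-h_{k_0}|$. We claim that
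\begin{equation}
\sum_kq_{c'}(k)\,d_k^4\le C/y^2.
\label{fourth}
\end{equation}

Consider first $k=k_0+j$ with $j\ge0$, for which $d_k\le j/y$. We have $q_{c'}(k+1)/q_{c'}(k)\le\lambda^2/(y+j)^2\le y/(y+j)$. Conditioned on $k\ge k_0$, the variable $j$ is therefore stochastically dominated by the distribution proportional to $r_j=\prod_{i=0}^{j-1}(1+i/y)^{-1}$. The elementary bounds
\begin{equation}
e^{-j^2/(2y)}\le r_j\le e^{-j(j-1)/[2(y+j)]}
\end{equation}
give $\sum_jr_j\ge\sqrt{\pi y/2}$ and, since $y\ge1/2$, $\sum_jj^4r_j\le Cy^{5/2}$. These terms thus contribute at most $C/y^2$.

Consider next $k=k_0-j$ with $1\le j\le k_0$, in which case $y\ge3/2$ and $y-1<\lambda\le y$. Write $w_k=\lambda^{2k}/(c')_k^2$ and $\tau=j/\sqrt y$. Then
\begin{equation}
\frac{w_{k_0-j}}{w_{k_0}}=\prod_{i=1}^j\frac{(y-i)^2}{\lambda^2}\le e^{-j(j-1)/y},\qquad\text{and}\qquad\frac{w_{k_0-j}}{w_{k_0}}\ge\Big(1-\frac{j^2}{y}\Big)^2\ge\frac9{16}\quad\text{if }\tau\le\frac12.
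\label{wb}
\end{equation}
Moreover $d_k\le j/(y-j)$. This is at most $2j/y$ for $j\le y/2$, and at most $2j\le8j^3/y^2$ otherwise. So $\sqrt y\,d_k\le2\tau+8\tau^3$, and $y^2d_k^4w_k\le Cw_{k_0}e^{-\tau^2/2}$.

The sequence $\epsilon_k$ decreases and satisfies $\sum_{k<n}\epsilon_k=2n\epsilon_n$. It follows that $\sum_{j=1}^n\epsilon_{k_0-j}\le2n\epsilon_{k_0}$ for all $n\le k_0$. Summation by parts against the decreasing function $e^{-j^2/(2y)}$ yields
\begin{equation}
y^2\sum_{k<k_0}\epsilon_kw_kd_k^4\le C\epsilon_{k_0}w_{k_0}\sum_{j=1}^{k_0}e^{-j^2/(2y)}\le C\epsilon_{k_0}w_{k_0}\min\{k_0,\sqrt y\}.
\end{equation}
By the lower bound in Eq.~(\ref{wb}), the normalization $\sum_k\epsilon_kw_k$ is at least $\frac9{16}\epsilon_{k_0}w_{k_0}\min\{k_0,\sqrt y/2\}$. Dividing completes the proof of Eq.~(\ref{fourth}).

\textbf{Dependence on the linewidth.} Let $X_k=h_k-\langle h\rangle$ and $V=\langle X^2\rangle$, with averages taken in $q_{c'}$. Denoting $\partial/\partial c'$ at fixed $\lambda$ by a dot, the components $\psi_k=\sqrt{q_{c'}(k)}$ satisfy
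\begin{equation}
\dot\psi_k=-X_k\psi_k,\qquad\ddot\psi_k=\big(X_k^2-2V-\dot h_k+\langle\dot h\rangle\big)\psi_k.
\end{equation}
We have $\langle X^4\rangle\le16\langle d^4\rangle$. Also $|\dot h_k-\dot h_{k_0}|\le d_k^2$, because a sum of squares of positive terms is at most the square of their sum. Setting $Y=\max\{c,\lambda\}$, Eq.~(\ref{fourth}) gives, for all $c'\ge c$,
\begin{equation}
V\le\frac{C_1}{Y},\qquad\Big\|\frac{\partial^2}{\partial c'^2}|\psi_{c'}\rangle\langle\psi_{c'}|\Big\|_1\le2\|\ddot\psi\|+2\|\dot\psi\|^2\le\frac{C_2}{Y},
\label{second}
\end{equation}
with absolute constants $C_1$ and $C_2$.

\textbf{Fluctuations of the linewidth.} Define $\varphi(c')=\sum_k\epsilon_k\lambda^{2(c'+k)}/\Gamma(c'+k)^2$ and $\theta_m=\varphi(c+m+1)/\varphi(c+m)$. Equation~(\ref{P}) gives $p_m\propto\nu^m\varphi(c+m)/m!$, so that $(m+1)p_{m+1}=\nu\theta_mp_m$. Summing this relation against $1$ and $m$,
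\begin{equation}
\langle m\rangle=\nu\langle\theta_m\rangle,\qquad\Var(m)=\langle m\rangle+\nu\,\mathrm{Cov}(m,\theta_m).
\label{stein}
\end{equation}
Since $\epsilon_{k-1}\le2\epsilon_k$, we have $\theta_m\le2$. Hence $\langle m\rangle\le2\nu$, and $\kappa_\mathrm{eff}=\kappa+\kappa_2\langle m\rangle\le\kappa+2\gamma$.

Next, $(\ln\Gamma)'(c'+k)=(\ln\Gamma)'(c')+h_k$, and $\ln\Gamma$ is convex. Therefore
\begin{equation}
(\ln\varphi)''(c')=4V-2\big\langle(\ln\Gamma)''(c'+k)\big\rangle\le4C_1/Y.
\end{equation}
It follows that $\ln(\theta_{m+1}/\theta_m)\le4C_1/Y$, and so $\theta_{m+1}-\theta_m\le8C_1/Y$. Writing the covariance as $\frac12\langle(m-m')(\theta_m-\theta_{m'})\rangle$, with $m'$ an independent copy of $m$, gives $\mathrm{Cov}(m,\theta_m)\le8C_1\Var(m)/Y$. By Eq.~(\ref{stein}),
\begin{equation}
\Var(m)\le4\nu\qquad\text{whenever}\qquad16C_1\nu/Y\le1.
\label{var}
\end{equation}

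\textbf{Proof of the bound.} We apply Taylor's theorem around $\langle m\rangle$ in Eq.~(\ref{mix}). The linear term averages to zero, and $\Lambda$ does not increase the trace norm. Equation~(\ref{second}) then gives
\begin{equation}
D\big(\rmech,\varrho[\kappa_\mathrm{eff}]\big)\le\frac{C_2}{4Y}\Var(m).
\end{equation}
Under the condition in Eq.~(\ref{var}) this is at most $C_2\nu/Y$. Otherwise $D\le1<16C_1\nu/Y$. Since $\nu/c<\gamma/\kappa$ and $\nu/\lambda=\gamma/(\kappa\sigma)$, Eq.~(\ref{bound}) holds with $C=\max\{C_2,16C_1\}$.

\section{Phase transition of the two-mode model}

\textbf{Populations and parity.} Let $r=\kappa/\gamma$ and $\ell=2G\E/\gamma^2=r\sigma$, so that $c=r\nu+1/2$ and $\lambda=\ell\nu$. The value $\E=\E_\mathrm{c}$ corresponds to $\ell=1+r$. Fix $r$ and $\ell$, and set $(m,k)=\nu(x_1,x_2)$. By Stirling's formula, $\ln P(m,k)=\nu F+O(\ln(\nu+m+k))$ up to a term independent of $m$ and $k$, where
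\begin{equation}
F=x_1-x_1\ln x_1+2(x_1+x_2)(1+\ln\ell)-2(r+x_1+x_2)\ln(r+x_1+x_2).
\end{equation}
This function is strictly concave on the quadrant and decreases faster than linearly at infinity. Sums over $(m,k)$ are therefore governed, up to factors $e^{o(\nu)}$, by its maximum. Its derivatives are
\begin{equation}
\partial_2F=2\ln\frac{\ell}{r+x_1+x_2},\qquad\partial_1F=\partial_2F-\ln x_1.
\end{equation}
On the axis $x_2=0$ the maximum lies at $x_1=\xi^2$, where $r\xi+\xi^3=\ell$, which is Eq.~(\ref{xi}). At that point $\partial_2F=2\ln\xi$. It is thus the global maximum when $\xi\le1$, that is, when $\ell\le1+r$. Otherwise the global maximum is at $(1,\ell-1-r)$. This proves Eq.~(\ref{order}).

Given $k$, the number $j$ of phonons is distributed as $B(j|k)=\binom{2k}{j}4^{-k}$. Consequently
\begin{equation}
\Pi=\sum_mP(m,0),\qquad p_\mathrm{vac}=\sum_{m,k}4^{-k}P(m,k).
\label{Pi}
\end{equation}
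Above threshold,
\begin{equation}
-\lim_{\nu\to\infty}\frac{\ln\Pi}{\nu}=F(1,\ell-1-r)-F(\xi^2,0)=2r(\xi-1-\ln\xi)+1-3\xi^2+2\xi^3,
\end{equation}
which is $S/\nu$ because $2r\nu=4/g^2$. For $p_\mathrm{vac}$ we must maximize $F-x_2\ln4$. Its maximum stays at $(\xi^2,0)$ as long as $2\ln\xi\le\ln4$, so $p_\mathrm{vac}$ has the same exponent as $\Pi$ for $1<\xi\le2$.

\textbf{The critical state.} Put $N_*=(3+r)\nu=2/g_*^2$ and $\sigma_*=1+z/\sqrt{N_*}$, with $z$ bounded. Then $\lambda=(1+r)\nu+z\sqrt{N_*}$. We write $P(m,k)\propto\epsilon_kL(m,k)$ with $L=\nu^m\lambda^{2(m+k)}/[m!\,(c)^2_{m+k}]$, and rescale $m=\nu+\eta\sqrt\nu$ and $k=\tau\sqrt{N_*}$. Up to a factor independent of $\eta$ and $\tau$, Stirling's formula gives
\begin{equation}
L\to\exp\Big\{-\frac{\eta^2}{2}-\frac{[\eta+(\tau-z)\sqrt{3+r}]^2}{1+r}\Big\},
\label{local}
\end{equation}
uniformly on compact sets. The function $L$ is log-concave in real $(m,k)$. Local convergence to a nondegenerate Gaussian therefore also provides a majorant that decays exponentially in $|\eta|+|\tau|$, uniformly for large $\nu$.

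The sum over $m$ can now be replaced by a Gaussian integral, which is proportional to $e^{-(\tau-z)^2}$. The corresponding factor for $\varrho(\sigma_*,g_*)$ in Eq.~(\ref{q}) is $(N_*+z\sqrt{N_*})^{2k}/(N_*+1/2)_k^2$. It is also log-concave, and it tends to $e^{2z\tau-\tau^2}$. Finally, $\sqrt{\pi k}\,\epsilon_k$ is bounded by one and tends to one. By dominated convergence, the marginal $P(k)$ and the DPO distribution $q_*(k)$ have the same limiting density, proportional to $\tau^{-1/2}e^{-(\tau-z)^2}$, and $q_*(k)/P(k)\to1$ uniformly for bounded $\tau$.

To pass from distributions to states, consider the unit vectors
\begin{equation}
|\Phi\rangle=\sum_{m,k,j}\sqrt{P(m,k)B(j|k)}\,|2k-j,j,m\rangle,\qquad|\Phi_*\rangle=\sum_{m,k,j}\sqrt{q_*(k)B(j|k)P(m|j)}\,|2k-j,j,m\rangle,
\end{equation}
where $P(m|j)$ is the conditional probability of $m$ given that $k$ takes the value $j$. The first register of $|\Phi\rangle$ is in the state $\rmech$. That of $|\Phi_*\rangle$ is in the state $\varrho(\sigma_*,g_*)$, since the third register is prepared by an isometry acting only on the second. Their overlap is
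\begin{equation}
\langle\Phi_*|\Phi\rangle=\sum_{m,k,j}P(m,k)B(j|k)\sqrt{\frac{q_*(k)}{P(k)}\,\frac{P(m|j)}{P(m|k)}}.
\end{equation}
With probability arbitrarily close to one, $\eta$ and $\tau$ are bounded and $|j-k|=O(\sqrt k)=O(\nu^{1/4})$. By Eq.~(\ref{local}), $P(m|k)$ varies with $k$ only on the scale $\sqrt\nu$. The square root thus tends to one in probability. Since it is nonnegative, Fatou's lemma shows that the overlap tends to one. Equation~(\ref{crit}) follows from $D\le\sqrt{1-\langle\Phi_*|\Phi\rangle^2}$.

\textbf{Optimality of the uniform bound.} Fix $\ell>1+r$, and now set $k=\bar k+\tau\sqrt\nu$ with $\bar k=\nu(\ell-1-r)$. The same expansion gives $L\to\exp\{-\eta^2/2-(\eta+\tau)^2/\ell\}$. The ratio $\epsilon_k/\epsilon_{\bar k}$ tends to one and is bounded by a constant times $1+|\tau|$. Hence $k$ is asymptotically normal with variance $\nu(1+\ell/2)$. Adding the binomial variance $\bar k/2$, the phonon number is asymptotically normal with mean $\bar k$ and variance
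\begin{equation}
\nu(V_0+1),\qquad V_0=\ell-\frac{1+r}{2}.
\end{equation}

We compare this with $\varrho[\kappa']$, allowing $\kappa'$ to depend on $\nu$ in any way. Along a subsequence, $[c'-(1+r)\nu]/\sqrt\nu$ either converges or tends to $\pm\infty$. If it converges, the same calculation applied to Eq.~(\ref{q}) gives a normal phonon distribution of variance $\nu V_0$, whose mean is shifted by $(1+r)\nu-c'$. If it diverges, the two distributions become disjoint, because $q_{c'}$ is stochastically decreasing in $c'$.

Two normal distributions with variance ratio $1+1/V_0$ are at total variation distance at least a universal constant times $\min\{1,1/V_0\}$, whatever their means. As $V_0<\ell$ and $\ell>1$, there is a universal $C'>0$ such that
\begin{equation}
\liminf_{\nu\to\infty}\,\inf_{\kappa'}D\big(\rmech,\varrho[\kappa']\big)\ge\frac{C'}{\ell}=\frac{C'\gamma}{\kappa\sigma}.
\end{equation}

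\textbf{Lifetime of the broken symmetry.} Here all parameters are again arbitrary. By Euler's beta integral, the moments (\ref{M}) are generated by
\begin{equation}
\mu[u^mf(v)]=\int_{-\sqrt\lambda}^{\sqrt\lambda}dv\,\omega_m(v)f(v),\qquad\omega_m(v)=\frac{s^m\,\Gamma(c)}{\sqrt{\pi\lambda}\,\Gamma(c+m-\frac12)}\Big(1-\frac{v^2}{\lambda}\Big)^{c+m-3/2}.
\end{equation}
Let $\mu_+$ be the same integral restricted to $v>0$, and let $\hP_+$ be the corresponding operator (\ref{hankel}). Our initial state is $\hat\rho_+=\hP_+^2/\tr\{\hP_+^2\}$. The moments of $\mu_+$ satisfy
\begin{equation}
\mu_+[u^mv^{2k}]=M_{m,k}/2,\qquad0\le\mu_+[u^mv^{l+1}]\le\sqrt\lambda\,\mu_+[u^mv^l].
\label{half}
\end{equation}
Thus the matrix elements of $\hP_+$ also decay faster than any exponential, and $\tr\{\hP_+^2\}\ge\mathcal Z/4$.

We first bound the initial probability of the wrong sign. With $|v)=e^{v\hb^\dagger}|0\rangle$, tracing out the light gives
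\begin{equation}
\tr_a\{\hP_+^2\}=\sum_m\frac{2^m}{m!}\int_0^{\sqrt\lambda}\!dv\int_0^{\sqrt\lambda}\!dv'\,\omega_m(v)\omega_m(v')\,e^{vv'}\,|v)(v'|.
\end{equation}
The diagonal of $|v)(v'|$ in the $\hat x$ basis is $e^{vv'}$ times a normal density of mean $v+v'$ and unit variance. That density has weight at most $\frac12e^{-(v+v')^2/2}\le\frac12e^{-2vv'}$ on $x<0$. The exponentials cancel, and Eqs.~(\ref{Z}) and (\ref{Pi}) give
\begin{equation}
\mathrm{Prob}_0(x<0)\le\frac{4}{\mathcal Z}\cdot\frac12\sum_m\frac{2^m}{m!}\frac{M_{m,0}^2}{4}=\frac\Pi2.
\label{init}
\end{equation}

We next show that $\hat\rho_+$ is almost stationary. The weights obey the pointwise identities
\begin{equation}
(\E-Gv^2)\,\omega_m=(\kappa+\kappa_2m)\,\omega_{m+1},\qquad G\,\partial_v\omega_{m+1}=-\gamma v\,\omega_m.
\end{equation}
The first gives $\mu_+[A_uf]=0$. The second, together with $\omega_{m+1}(\sqrt\lambda)=0$, gives $\mu_+[A_v\,u^mf(v)]=-G\omega_{m+1}(0)f(0)$. By Eq.~(\ref{R}), the only nonzero elements of $\hat R_+=\hK\hP_+-\hP_+\hK^\dagger$ are then
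\begin{equation}
\langle j,0|\hat R_+|j',1\rangle=-\langle j,1|\hat R_+|j',0\rangle=\frac{G\,\omega_{j+j'+1}(0)}{\sqrt{j!\,j'!}}.
\end{equation}
Log-convexity of $\Gamma$ implies $\Gamma(c')/\Gamma(c'+\frac12)\le\sqrt{c'+1/2}/c'\le\sqrt{2/c'}$ for $c'\ge1/2$. Using also $Gs=\gamma\lambda/2$ and $\lambda/c\le\sigma$, we find
\begin{equation}
G\,\omega_{m+1}(0)=\frac\gamma2\sqrt{\frac\lambda\pi}\,\frac{\Gamma(c+m)}{\Gamma(c+m+\frac12)}M_{m,0}\le\gamma\sqrt{\frac{\sigma}{2\pi}}\,M_{m,0},\qquad\text{so that}\qquad\|\hat R_+\|_2^2\le\frac{\gamma^2\sigma}{\pi}\mathcal Z\,\Pi,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Let $\hat P_l$ project onto $l$ phonons. Equations~(\ref{Z}), (\ref{Pi}), and (\ref{half}) give
\begin{equation}
\|\hat P_0\hP_+\|_2^2=\sum_{m,l}\frac{2^m}{m!\,l!}\,\mu_+[u^mv^l]^2\le\frac{1+\lambda}{4}\mathcal Z\,p_\mathrm{vac},\qquad\|\hat P_1\hP_+\|_2^2\le\lambda\,\|\hat P_0\hP_+\|_2^2.
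\end{equation}
Since $\hat R_+$ acts only between zero and one phonons, Eq.~(\ref{root}) and the Cauchy-Schwarz inequality yield
\begin{equation}
\|\mathcal L[\hat\rho_+]\|_1\le\frac{4}{\mathcal Z}\cdot2\,\|\hat R_+\|_2\,\|(\hat P_0+\hat P_1)\hP_+\|_2\le4\gamma(1+\lambda)\sqrt{\frac{\sigma\,\Pi\,p_\mathrm{vac}}{\pi}}.
\end{equation}
The evolution contracts the trace norm, so $D(e^{\mathcal Lt}[\hat\rho_+],\hat\rho_+)\le t\,\|\mathcal L[\hat\rho_+]\|_1/2$. Adding Eq.~(\ref{init}) proves Eq.~(\ref{life}).

\begin{thebibliography}{99}
\bibitem{Drummond} P. D. Drummond, K. J. McNeil, and D. F. Walls, Opt. Acta \textbf{27}, 321 (1980); \textbf{28}, 211 (1981).
\bibitem{Leghtas} Z. Leghtas \textit{et al.}, Science \textbf{347}, 853 (2015).
\bibitem{Beaulieu} G. Beaulieu \textit{et al.}, Nat. Commun. \textbf{16}, 1954 (2025).
\bibitem{Thompson} J. D. Thompson \textit{et al.}, Nature \textbf{452}, 72 (2008).
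\bibitem{Nunnenkamp} A. Nunnenkamp, K. B{\o}rkje, J. G. E. Harris, and S. M. Girvin, Phys. Rev. A \textbf{82}, 021806(R) (2010).
\bibitem{Tan} H. Tan, F. Bariani, G. Li, and P. Meystre, Phys. Rev. A \textbf{88}, 023817 (2013); M. Asjad and D. Vitali, J. Phys. B \textbf{47}, 045502 (2014).
\bibitem{Benito} M. Benito, C. S\'anchez Mu\~noz, and C. Navarrete-Benlloch, Phys. Rev. A \textbf{93}, 023846 (2016), arXiv:1506.08157.
\bibitem{Hauer} B. D. Hauer, J. Combes, and J. D. Teufel, Phys. Rev. Lett. \textbf{130}, 213604 (2023), arXiv:2208.02371.
\bibitem{Du} L. Du, J. Monsel, W. Wieczorek, and J. Splettstoesser, arXiv:2602.20085.
\bibitem{Wolinsky} M. Wolinsky and H. J. Carmichael, Phys. Rev. Lett. \textbf{60}, 1836 (1988).
\bibitem{Kheruntsyan} K. V. Kheruntsyan, D. S. Kr\"ahmer, G. Yu. Kryuchkyan, and K. G. Petrossian, Opt. Commun. \textbf{139}, 157 (1997).
\bibitem{Bartolo} N. Bartolo, F. Minganti, W. Casteels, and C. Ciuti, Phys. Rev. A \textbf{94}, 033841 (2016).
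\bibitem{Sun} F.-X. Sun, Q. He, Q. Gong, R. Y. Teh, M. D. Reid, and P. D. Drummond, arXiv:1905.08010.
\bibitem{Stannigel} K. Stannigel, P. Rabl, and P. Zoller, New J. Phys. \textbf{14}, 063014 (2012).
\bibitem{Roberts20} D. Roberts and A. A. Clerk, Phys. Rev. X \textbf{10}, 021022 (2020).
\bibitem{Roberts21} D. Roberts, A. Lingenfelter, and A. A. Clerk, PRX Quantum \textbf{2}, 020336 (2021).
\bibitem{Roberts23} D. Roberts and A. A. Clerk, Phys. Rev. Lett. \textbf{130}, 063601 (2023), arXiv:2208.05451.
\bibitem{Chen} S. Chen and A. A. Clerk, arXiv:2604.25864.
\bibitem{Critical} P. Kinsler and P. D. Drummond, Phys. Rev. A \textbf{52}, 783 (1995); P. D. Drummond, K. Dechoum, and S. Chaturvedi, Phys. Rev. A \textbf{65}, 033806 (2002).
\bibitem{Veits} O. Veits and M. Fleischhauer, Phys. Rev. A \textbf{55}, 3059 (1997).
\bibitem{Degenfeld} P. Degenfeld-Schonburg, C. Navarrete-Benlloch, and M. J. Hartmann, Phys. Rev. A \textbf{91}, 053850 (2015), arXiv:1503.03466.
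\bibitem{Ferrari} F. Ferrari, J. Cohen, V. Savona, and F. Minganti, arXiv:2605.24100.
\bibitem{Kinsler} P. D. Drummond and P. Kinsler, Phys. Rev. A \textbf{40}, 4813 (1989); P. Kinsler and P. D. Drummond, Phys. Rev. A \textbf{43}, 6194 (1991).
\bibitem{Carde} L. Carde, R. Gautier, N. Didier, A. Petrescu, J. Cohen, and A. McDonald, Phys. Rev. Lett. \textbf{136}, 100402 (2026).
\bibitem{Noachtar} D. D. Noachtar and A. A. Clerk, arXiv:2606.07736.
\bibitem{Davies} E. B. Davies, Rep. Math. Phys. \textbf{11}, 169 (1977).
\bibitem{Fagnola} F. Fagnola and R. Rebolledo, J. Math. Phys. \textbf{43}, 1074 (2002).
\end{thebibliography}

\end{document}
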